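\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SO}{\operatorname{SO}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cS}{\overline\Sigma}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Singularities of invariant special Lagrangians]
{The singularities of $\SO(n)$-invariant\\ special Lagrangian cycles in $\C^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a special Lagrangian integral cycle in an open subset of $\C\oplus\C^n$, invariant under $\SO(n)$, where $n\ge2$. Nothing is assumed about its multiplicities, tangent cones or topology.

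It is shown that, near any point $p$ of the fixed line $\C$, the cycle $L$ is a finite sum of branches, each real-analytic away from $p$ and homeomorphic to a cone on $S^n$ or on $S^1\times S^{n-1}$. Consequently $L$ has locally finite topology, and its singular set is a locally finite union of orbits and real-analytic arcs. For $n=2$ this proves the discreteness of branch orbits predicted by Joyce. The conclusion fails for smooth K\"ahler metrics that agree with the flat one to infinite order along $\C$.

The proof extends positivity of intersections across the locus where the reduced almost complex structure degenerates, and establishes unique continuation from that locus for multiple-valued solutions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Special Lagrangian cycles}
A \emph{special Lagrangian cycle} in an open set $U\subset\C^m$ is a locally integral $m$-current, without boundary in $U$, that is calibrated by $\Re(dz_1\wedge\dots\wedge dz_m)$ \cite{HL}. It will be identified with its support when multiplicities play no role. Limits of special Lagrangian submanifolds of bounded volume are such cycles, so their singularities are the ones that a moduli theory has to confront.

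For $m=2$ these cycles are complex curves. They have isolated singularities, with finitely many disc-like branches at each. For $m\ge3$ the singular set has dimension at most $m-2$ \cite{Alm} and is countably rectifiable \cite{DMS,KW}. These results leave room for singular points that accumulate, for Cantor sets, and for infinite topology near a point. Finer results mostly concern particular tangent cones \cite{CL,Li}, or cycles in $\C^3$ that are themselves cones \cite{BR}. Recent examples show that an isolated singularity can have a cylindrical tangent cone \cite{Ye} or a logarithmic rate of convergence \cite{ChL}.

\subsection{Symmetry and fixed loci}
Let $\SO(n)$, $n\ge2$, act on the second summand of $\C^{n+1}=\C\oplus\C^n$. Away from the fixed line $\C$, an invariant cycle corresponds to a pseudoholomorphic curve in a $4$-manifold. The almost complex structure does not extend across $\C$, and this is where the interesting singularities lie. Two cases have been understood.

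Bryant \cite{Br} treated \emph{nonsingular} invariant submanifolds. These meet $\C$ in real-analytic arcs. Each such arc lies, locally, in exactly $n$ of them, and they are permuted by the maps
\[
\lambda^j\star(z_0,z_1,\dots,z_n)=(z_0,\lambda^jz_1,\dots,\lambda^jz_n),\qquad \lambda=e^{\pi i/n}.
\]

Joyce \cite{J} treated, for $n=2$, cycles whose quotients are \emph{single-valued graphs} and are limits of nonsingular graphs. Either their singularities are isolated, or they are unions of two of Bryant's submanifolds. He constructed infinitely many types of isolated singularities, which underlie his analysis of the SYZ conjecture \cite{JSYZ}. In the introduction to Part III of \cite{J}, he observed that a general invariant $3$-fold is only a multiple-valued graph, and stated the expectation that its branch orbits are discrete. The nonsingular part of his theory has been extended to torus actions in higher dimensions by Beard \cite{Be}.

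\subsection{Results}
This article treats \emph{all} invariant cycles, for every $n\ge2$.

Near a point $p\in\C$, such a cycle has finitely many branches, each nonsingular away from $p$. A branch either meets $\C$ only at $p$ and is a topological cone on $S^1\times S^{n-1}$, or meets $\C$ in two analytic arcs issuing from $p$ and is a topological ball (Theorem~\ref{thm:main}). The singular set is therefore a locally finite union of points, spheres $S^{n-1}$ and analytic arcs, and Joyce's expectation holds (Remark~\ref{rem:joyce}). Bryant's uniqueness theorem extends to singular cycles that merely have a convergent sequence of points in common (Theorem~\ref{thm:unique}). There are no true branch points on the fixed line (Theorem~\ref{thm:flat}). None of this is a formal consequence of minimization and symmetry: for a smooth invariant K\"ahler metric, the singular set can be any compact subset of a line (Example~\ref{ex:cantor}).

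The proof has two ingredients. Intersections of reduced curves are shown to count positively even on the fixed line (\S\ref{sec:int}). Several sheets that come together along an arc of the fixed line are shown to coincide, although their branch points might a priori accumulate on the whole arc (\S\ref{sec:uniq}). The second fact allows the branch set to be surrounded by regular boundaries. The first then bounds its size by the intersection number of the curve with a translate.

The reflection used below, and the idea of counting singularities by winding numbers, are Joyce's \cite{J}. Positivity of intersections was used to prove regularity of currents, for smooth almost complex structures, by Taubes \cite{T} and by Rivi\`ere and Tian \cite{RT}.

\section{Invariant special Lagrangians}

\subsection{The reduction}\label{ssec:red}
Let $L$ be an invariant cycle. The components of its regular set carry cycles, and are locally finite in number by the monotonicity formula. The momentum map is constant and central on each. A component of nonzero momentum, which can occur only for $n=2$, stays away from $\C$ and reduces to a pseudoholomorphic curve in a smooth $4$-manifold. Such components will be discarded.

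The zero level consists of the points $(w,\zeta\mathbf e)$ with $w,\zeta\in\C$ and $\mathbf e\in S^{n-1}$. Set
\[
w=x+iu,\qquad \eta=\zeta^n/n=y+iv,\qquad \varrho=|\zeta|^{n-1},\qquad F=\{\eta=0\}\subset\C^2 .
\]
By \cite[\S2.2]{Br}, the special Lagrangian condition reduces to the vanishing of
\begin{equation}\label{eq:forms}
dx\wedge dv+du\wedge dy\qquad\text{and}\qquad dx\wedge du+\varrho^{-2}dy\wedge dv .
\end{equation}
The planes on which both forms vanish are the complex lines of the almost complex structure
\[
J(\dot w,\dot\eta)=\bigl(-\overline{\dot\eta}/\varrho,\ \varrho\,\overline{\dot w}\bigr)
\]
on $\C^2\setminus F$. It is compatible with $\sigma=\Re(dw\wedge d\eta)=dx\wedge dy+dv\wedge du$, and
\begin{equation}\label{eq:pos}
\begin{aligned}
(dx\wedge dy)(e,Je)&=\varrho\,dx(e)^2+\varrho^{-1}dy(e)^2,\\
(dv\wedge du)(e,Je)&=\varrho\,du(e)^2+\varrho^{-1}dv(e)^2 .
\end{aligned}
\end{equation}

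A \emph{curve} in an open set $V\subset\C^2$ will mean a closed subset $\Sigma$ of $V\setminus F$ that is locally a finite union of $J$-holomorphic discs, with $\int_\Sigma\sigma$ finite over compact subsets of $V$. It is oriented by $\sigma$ and has multiplicity one. Its closure in $V$ is $\cS$, and $A=\cS\cap F$. Its \emph{components} are the closures in $\Sigma$ of the connected components of its nonsingular part. An integral cycle with complex tangent planes is pseudoholomorphic \cite{Ch,RT}, so the image of $L\setminus\C$ is a curve.

Off $F$, curves with no common component meet in isolated points of positive index. The index is one only at a transverse intersection of nonsingular points \cite{MW}.

Conversely, a curve $\Sigma$ has a \emph{lift}, carried by the points $(w,\zeta\mathbf e)$ with $(w,\zeta^n/n)\in\Sigma$. The lift is a special Lagrangian cycle. Indeed, it has locally finite mass, and its boundary is a flat $n$-chain supported in $\C$. For $n>2$ such a chain vanishes. For $n=2$ it is determined by its values on the forms $h(w,|\zeta|^2)\,dx\wedge du$ \cite[4.1.15]{Fe}. The differentials of these forms vanish on the lift, since they are $3$-forms pulled back from a surface.

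There are no compact calibrated cycles in $\C^{n+1}$. Hence \emph{no component of a curve in $V$ has compact closure in $V$}.

\subsection{Symmetries, planes and projections}
The \emph{motions} $(w,\eta)\mapsto(e^{i\alpha}w+c,\,e^{-i\alpha}\eta)$ and the dilations $(w,\eta)\mapsto(\rho w,\rho^n\eta)$ preserve $J$. The \emph{reflection} $(w,\eta)\mapsto(w,-\eta)$ changes the signs of $J$ and $\sigma$. A curve invariant under the reflection is \emph{symmetric}. The union of the cycles $\lambda^j\star L$ has a symmetric curve as its image. For $p\in F$, write $B_\rho(p)=\{|w-p|^2+|\zeta|^2<\rho^2\}$.

The planes $\Pi_\beta=e^{i\beta}\R\times e^{-i\beta}\R$ and all their translates in $\C^2$ are $J$-holomorphic off $F$. The translates of $\Pi_{\alpha+\pi/2}$ are the fibers of
\[
\pi_\alpha(w,\eta)=\bigl(\Re(e^{-i\alpha}w),\ \Re(e^{i\alpha}\eta)\bigr).
\]
By \eqref{eq:pos}, $\pi_\alpha$ is locally quasiregular on a curve. On each component it is therefore either constant or, locally, an orientation-preserving branched covering.

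\subsection{Cones}
For $n=2$ the invariant cones were studied in detail by Haskins \cite{H} and Joyce \cite{J}. Only the following is needed.

\begin{lemma}\label{lem:cones}
Let $\Sigma$ be a curve and $p\in A$. Every sequence $\rho_j\to0$ has a subsequence along which the dilates of $\Sigma$ by $1/\rho_j$ about $p$ converge to a cone $K$. The convergence holds as currents off $F$, and for the closures in the local Hausdorff sense. The cone is a finite sum, with positive integer multiplicities, of disjoint components of two kinds:
\begin{enumerate}
\item halves of planes $\Pi_\beta\setminus F$;
\item \emph{twisted} cones, whose link is a circle disjoint from $F$, and which $\eta$ maps onto $\C\setminus\{0\}$ by a local diffeomorphism.
\end{enumerate}
In particular, $A$ has zero area in $F$.
\end{lemma}

\begin{proof}
Take a tangent cone of the lift. The monotonicity formula gives Hausdorff convergence. It also bounds the number of components, since each lifts to a cycle through the origin.

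Singular points of $K$ off $F$ are isolated, so by homogeneity there are none. Thus $K$ is tangent to $E=(w,n\eta)$ and to $JE$, and its link consists of orbits of
\[
\dot w=-n\bar\eta/\varrho,\qquad \dot\eta=\varrho\bar w .
\]
Along these, $\tau=\Im(w\eta)$ is constant, and the derivative of $\arg\eta$ is $-\varrho\tau/|\eta|^2$. If $\tau=0$, the component is a half-plane. If $\tau\ne0$, the orbit stays away from $F$. It is then a circle, on which $\arg\eta$ has nonzero derivative.

Finally, $\overline K\cap F$ lies in finitely many lines, so $p$ is not a Lebesgue density point of $A$.
\end{proof}

\section{Intersections on the fixed locus}\label{sec:int}

\subsection{Intersection numbers}
Use Borel--Moore homology with real coefficients. Since $A$ has empty interior in $F$, there is an exact sequence
\[
0\longrightarrow H_2(\cS)\longrightarrow H_2(\Sigma)\longrightarrow H_1(A).
\]
A curve is \emph{without boundary} if its fundamental class comes from $H_2(\cS)$. This holds when $\cS$ is a continuous graph over a domain of the $(x,y)$-plane. It also holds when $\Sigma$ is symmetric, because the reflection negates the fundamental class and fixes $A$ pointwise. \emph{All curves in this section are without boundary.}

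Suppose that $\Sigma$ and $\Sigma'$ are defined near the closure of a bounded open set $V$, and that $\cS\cap\cS{}'\cap\partial V=\emptyset$. They then have an intersection number $(\Sigma\cdot\Sigma')_V$. It is additive in $V$, and is unchanged by motions as long as no intersection point reaches $\partial V$.

These numbers pass to tangent cones. In a fixed shell about the origin, the dilates of $\cS$ eventually lie in thin disjoint tubes about the twisted cones and the full planes that occur in $K$. The class of a cycle in such a tube is determined by its intersection number with one normal disc, which may be taken off $F$. Hence the two halves of each plane have the same multiplicity in $K$, and the dilates are homologous to $K$ within the tubes. An intersection number in a ball is the linking number of the boundaries. So, if $\Sigma$ and $\Sigma'$ have tangent cones $K$ and $K'$ along $\rho_j$ whose closures meet only at the origin, then for large $j$
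\begin{equation}\label{eq:limit}
(\Sigma\cdot\Sigma')_{B_{\rho_j}(p)}=K\cdot K'.
\end{equation}
Distinct planes $\Pi_\beta$ have intersection number $1$, as one sees by translating one of them until they meet off $F$.

\subsection{Multiplicity}
The intersection number of $\Sigma$ in $V$ with $\pi_\alpha^{-1}(b)$ will be called the \emph{degree} of $\pi_\alpha$ on $V$ over $b$. Where defined, it is locally constant in $(\alpha,b)$.

For almost every $b$, the degree is the number of preimages of $b$. It is therefore a nonnegative integer. \emph{It is positive whenever the fiber meets $\cS\cap V$.} Indeed, $\Sigma\cap V$ then has points that map arbitrarily near $b$. A component through such a point does not lie in a fiber, since it would have compact closure in $V$. So the image contains open sets arbitrarily near $b$.

Let $K$ be a tangent cone at $p\in A$, and call $\alpha$ \emph{admissible} for $K$ if $\Pi_{\alpha+\pi/2}$ does not occur in $K$. The degree of $\pi_\alpha$ on $K$ is the same for all admissible $\alpha$: each plane contributes its multiplicity, and the positive contribution of each twisted cone is continuous in $\alpha$. By \eqref{eq:limit}, it equals the degree on $B_{\rho_j}(p)$ over $\pi_\alpha(p)$. Degrees are monotone under inclusion, so any two tangent cones give the same number. This number is the \emph{multiplicity} $m(p)\ge1$. Put $A_k=\{p\in A:m(p)=k\}$.

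Set $m=1$ on $\Sigma$. If $q_1,\dots,q_l$ lie in distinct connected components of $\pi_\alpha^{-1}(b)\cap\cS\cap V$, then
\begin{equation}\label{eq:count}
m(q_1)+\dots+m(q_l)\le\text{the degree of $\pi_\alpha$ on $V$ over $b$}.
\end{equation}
To see this, separate the $q_i$ by disjoint open sets whose boundaries miss that compact set. In each one with $q_i\in A$, perturb $\alpha$ to be admissible for a tangent cone at $q_i$. In particular, $m$ is upper semicontinuous on $A$.

\begin{lemma}\label{lem:A}
\leavevmode
\begin{enumerate}
\item Only countably many lines in $F$ contain a segment of $A$.
\item Let $K$ be the tangent cone at $p\in A_k$ along $\rho_j$. If $q_j\in A_k$ and $(q_j-p)/\rho_j\to e^{i\beta}$, then $K=k\Pi_\beta$.
\item The set $A$ is countably rectifiable and has locally finite length. At almost every point of $A$, the tangent cone is unique and is a multiple of a plane.
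\end{enumerate}
\end{lemma}

The lines in (1) will be called \emph{exceptional}, as will the angles $\alpha$ for which one of them lies in a fiber of $\pi_\alpha$.

\begin{proof}
The statements are local. Near $p\in A_k$ there is an open interval of angles $\alpha$ for which $\pi_\alpha$ has degree $k$ on a fixed ball, over all points near $\pi_\alpha(p)$.

(1) Suppose that there are uncountably many such lines near $p$. For one of these angles, $k+1$ segments on distinct lines then have projections that contain a common interval. Since $A$ has zero area, the fiber in $\cS$ over almost every point of that interval is totally disconnected. It has at least $k+1$ points, contrary to \eqref{eq:count}.

(2) Take $\alpha$ admissible for $K$. By \eqref{eq:count}, the degree of $\pi_\alpha$ on the dilates, in a small ball about $(e^{i\beta},0)$, is at least $k$. So $\Pi_\beta$ has multiplicity at least $k$ in $K$. Since $K$ has degree $k$, it has no other component.

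(3) If two points of $A_k$ near $p$ lie in a fiber of one of the above projections, then by \eqref{eq:count} the segment between them lies in $A$. After removal of the exceptional lines, the chords of $A_k$ near $p$ thus omit an open set of directions, and what remains lies in a Lipschitz graph. Hence $A$ is countably rectifiable. Two independent projections of $A$ have at most $k$ points in almost every fiber, so the area formula bounds its length. At almost every point, $A_k$ has an approximate tangent line, and (2) applies to every sequence of scales.
\end{proof}

\subsection{Positivity}

\begin{proposition}\label{prop:positive}
Whenever $(\Sigma\cdot\Sigma')_V$ is defined, it is a nonnegative integer. It is zero only if $\cS\cap\cS{}'\cap V=\emptyset$.
\end{proposition}

\begin{proof}
Assign to $(p,p',\alpha)\in A\times A'\times S^1$ the motion with angle $\alpha$ that takes $p'$ to $p$. By Lemma~\ref{lem:A}, this is a locally Lipschitz map from a rectifiable set of locally finite $3$-dimensional measure to a $3$-dimensional group. By the area formula, almost every motion $g$ near the identity has the following two properties. The set $A\cap gA'\cap\overline V$ is finite, and at each of its points the tangent cones of $\Sigma$ and $g\Sigma'$ are multiples of two distinct planes.

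By \eqref{eq:limit}, small balls about these points contribute positive integers to $(\Sigma\cdot g\Sigma')_V$. The rest of the intersection is compact and disjoint from $F$. The two curves have no common component in $V$, since it would have compact closure there. So the rest consists of finitely many points of positive index. This proves the first assertion.

Suppose now that $p\in\cS\cap\cS{}'\cap V$. By the first assertion and additivity, it suffices to find an arbitrarily small motion $g$ and a subregion in which $\Sigma\cdot g\Sigma'$ is positive. If $p\notin F$, the identity will do. If $p\in F$, let $K$ and $K'$ be tangent cones along a common sequence.

If both are sums of planes, a small rotation about $p$ makes the planes of $K'$ distinct from those of $K$, and \eqref{eq:limit} applies.

Otherwise one of them, say $K$, has a twisted component. Choose $q'\in K'\setminus F$, and a point $q$ of that component with $\eta(q)=\eta(q')$. Near $q$, the map $\eta$ has nonzero degree on $K$, and hence on the dilates of $\Sigma$. There are therefore points $q_j\in\Sigma$ and $q_j'\in\Sigma'$, tending to $p$, with $\eta(q_j)=\eta(q'_j)\ne0$. The translation by $w(q_j)-w(q_j')$ produces an intersection off $F$, which is isolated and positive.
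\end{proof}

\section{Local uniqueness}\label{sec:uniq}

\begin{proposition}\label{prop:arc}
Let $\Sigma$ be a symmetric curve, and let $p$ be an interior point of a topological arc $\Gamma\subset A_k$. Then $k=1$. Near $p$, the lift of $\Sigma$ is $\bigcup_j\lambda^j\star N$, where $N$ is a nonsingular invariant special Lagrangian submanifold, and $A$ is a nonsingular real-analytic arc.
\end{proposition}

The proof occupies this section. Constants $C$ depend only on $n$ and $k$.

\subsection{Reduction to an equation}
By Lemma~\ref{lem:A}(2), a motion arranges that $p=0$ and that $k\Pi_0$ is the tangent cone along some sequence $\rho_j$. A nonexceptional admissible projection is injective on $A_k$ near $p$, by \eqref{eq:count}. Hence the two halves of $\Gamma$ leave $B_{\rho_j}(0)$ near the opposite points $\pm\rho_j$.

Fix a small $\eps>0$, and then a large $j$. There is a disc $D$ about the origin such that, for all $|\alpha|\le\pi/2-\eps$, the projection $\pi_\alpha$ has degree $k$ on $B_{\rho_j}(0)$ over $D$, and the image of $\Gamma$ contains the horizontal diameter of $D$. By \eqref{eq:count}, no point of $\Sigma$ in this ball maps to that diameter. Thus $y\cos\alpha-v\sin\alpha\ne0$ on $\Sigma$ near $p$ for all these $\alpha$. In other words, $|v|<|y|\tan\eps$. A further arbitrarily small rotation makes the angle $0$ nonexceptional.

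Over a small half-disc in $y>0$, the curve is now the graph of a continuous $k$-valued function $(u_i,v_i)$. Off a discrete set its values are distinct and smooth. At each point of $y=0$ they all tend to the same limit. Put $y=s^n/n$ and $v=s^{n-1}t$. By \eqref{eq:forms}, each sheet satisfies
\begin{equation}\label{eq:pde}
u_x+t_s+(n-1)\frac ts=0,\qquad u_s=a(t/s)\,t_x,\qquad |t|\le\eps s,
\end{equation}
where $a(\xi)=(1+n^2\xi^2)^{-(n-1)/n}$.

Suppose that $k=1$. Lift this graph with $\arg\zeta$ near $0$. As in \S\ref{ssec:red}, the result is a cycle $N$, and it has a plane of multiplicity one as a tangent cone at $p$. By Allard's theorem \cite{All}, $N$ is nonsingular near $p$. It meets $\C$ in an analytic arc \cite[Proposition 1]{Br}, and the conclusion follows.

It remains to derive a contradiction from $k\ge2$.

\subsection{The differences of the sheets}
Quantities such as $|\nabla t|^2$ are summed over the sheets. First, for $\chi\in W^{1,2}$ with compact support in the open half-disc,
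\begin{equation}\label{eq:cacct}
\int\chi^2|\nabla t|^2\,dx\,ds\le C\eps^2\int\bigl(s^2|\nabla\chi|^2+\chi^2\bigr)\,dx\,ds .
\end{equation}
Indeed, \eqref{eq:pde} gives $|\nabla t|^2\le C(t_xu_s-t_su_x)+C\eps^2$ and $|\nabla u|\le C(|\nabla t|+\eps)$. Stokes' theorem on the curve gives $\int\chi^2dt\wedge du=-2\int\chi t\,d\chi\wedge du$. The inequality follows for smooth $\chi$, and then in general by Fatou's lemma.

Regard $s$ as $|z|$, where $(x,z)\in\R\times\R^n$, and call $\{z=0\}$ the \emph{axis}. For $i\ne j$, write $U=u_i-u_j$ and $T=t_i-t_j$. The vectors
\[
Z=(U,\ Tz/|z|)
\]
form a continuous $Q$-valued vector field near the origin of $\R^{n+1}$, with $Q=k(k-1)$. It vanishes on the axis, and
\[
|\nabla Z|^2=|\nabla U|^2+|\nabla T|^2+(n-1)|T|^2/s^2 .
\]
It lies in $W^{1,2}$, by \eqref{eq:pos} and the finiteness of $\int\sigma$. Each sheet is divergence-free, and its curl is
\begin{equation}\label{eq:curl}
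e=U_s-T_x=(a_i-1)T_x+(a_i-a_j)\,\partial_xt_j ,
\end{equation}
where $a_i=a(t_i/s)$. Here $|a_i-1|\le C\eps$ and $|a_i-a_j|\le C|T|/s$.

Let $\phi$ be an invariant cutoff function on $\R^{n+1}$. Apply \eqref{eq:cacct} to $\chi=\phi|T|s^{(n-3)/2}$. This is permissible because $\chi$ is square integrable, so that the error in cutting it off near $s=0$ tends to zero. The result is
\begin{equation}\label{eq:error}
\int_{\R^{n+1}}\phi^2|e|^2\le C\eps^2\int_{\R^{n+1}}\bigl(\phi^2|\nabla Z|^2+|\nabla\phi|^2|T|^2\bigr).
\end{equation}

For a square matrix $M$, with second elementary invariant $\sigma_2(M)$,
\begin{equation}\label{eq:null}
|M|^2=(\operatorname{tr}M)^2+\tfrac12|M-{}^tM|^2-2\sigma_2(M).
\end{equation}
Thus $|\nabla Z|^2=|e|^2-2\sum\sigma_2(\nabla Z)$. The last sum is the divergence of a single-valued field bounded by $C|Z||\nabla Z|$. The axis and the branch orbits have zero capacity, so one may integrate by parts. For small $\eps$, \eqref{eq:error} then gives
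\begin{equation}\label{eq:caccZ}
\int\phi^2|\nabla Z|^2\le C\int|\nabla\phi|^2|Z|^2 .
\end{equation}

\subsection{Results on multiple-valued functions}
The following facts about $Q$-valued $W^{1,2}$ vector fields on a Euclidean ball $\mathbf B_\rho\subset\R^{n+1}$ will be used. They belong to Almgren's theory \cite{Alm}.
\begin{enumerate}
\item[(a)] Bounded sequences subconverge in $L^2$ \cite{DS1}. The $L^2$ norms of the sheetwise divergence and curl are lower semicontinuous under this convergence \cite{DFS}.
\item[(b)] The integral $\int\sum\sigma_2(\nabla Z)$ depends only on the boundary values. This is Stokes' theorem for multiple-valued graphs \cite{DS2}, combined with Lipschitz approximation \cite{DS1}. By \eqref{eq:null}, a field with zero divergence and curl therefore minimizes the Dirichlet energy.
\item[(c)] There is $\gamma=\gamma(n,Q)>0$ such that boundary values of tangential energy $\mathcal E$ on $\partial\mathbf B_\rho$ have an extension of energy at most $\rho\,\mathcal E/(n-1+2\gamma)$ \cite[Chapter 3]{DS1}.
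\item[(d)] A minimizer is continuous. Off a closed set of dimension at most $n-1$, it is locally a sum of harmonic sheets, any two of which are disjoint or identical. If it vanishes at the center but not identically, then suitably normalized dilates converge locally uniformly to a nonzero homogeneous minimizer \cite[Chapter 3]{DS1}.
\end{enumerate}

\subsection{Rapid decay}

\begin{lemma}\label{lem:decay}
For every $\theta>0$ there is $\eps_0(\theta,n,k)>0$ such that, if $\eps\le\eps_0$, then
\[
\int_{\mathbf B_{\rho/8}}|Z|^2\le\theta\int_{\mathbf B_\rho}|Z|^2
\]
for all balls in the domain that are centered on the axis.
\end{lemma}

\begin{proof}
Fix a center on the axis, and let $\mathcal D(\rho)=\int_{\mathbf B_\rho}|\nabla Z|^2$. Since $|T|\le s|\nabla Z|$, \eqref{eq:error} gives $\int_{\mathbf B_{R/2}}|e|^2\le C\eps^2\mathcal D(R)$. By \eqref{eq:null}, (b) and (c), for almost every $\rho\le R/2$,
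\[
\mathcal D(\rho)\le\frac{\rho\,\mathcal D'(\rho)}{n-1+2\gamma}+C\eps^2\mathcal D(R).
\]
Hence $\mathcal D(\rho)\le\bigl((2\rho/R)^{n-1+2\gamma}+C\eps^2\bigr)\mathcal D(R)$. For small $\eps$, iteration yields $\mathcal D(\rho)\le C(\rho/R)^{n-1+\gamma}\mathcal D(R)$. The function $|Z|$ is continuous and vanishes at the center. Summing the Poincar\'e inequality over dyadic balls therefore gives
\begin{equation}\label{eq:holder}
\rho^{-n-1}\int_{\mathbf B_\rho}|Z|\le C(\rho/R)^{\gamma/2}\bigl(R^{1-n}\mathcal D(R)\bigr)^{1/2}.
\end{equation}

Suppose that the lemma fails for a sequence with $\eps\to0$. The inequalities \eqref{eq:error}, \eqref{eq:caccZ} and \eqref{eq:holder} are invariant under dilation and under multiplication of $Z$ by a constant. So one may assume that $\int_{\mathbf B_1}|Z|^2=1$ and $\int_{\mathbf B_{1/8}}|Z|^2>\theta$. By \eqref{eq:caccZ}, \eqref{eq:error} and (a), a subsequence converges on $\mathbf B_{1/2}$ to a nonzero field with zero divergence and curl. This limit is a minimizer by (b), and it vanishes on the axis by \eqref{eq:holder}.

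By (d) and (a), there is then a nonzero homogeneous minimizer that is divergence-free and vanishes on the axis. It still has the form $(U,Tz/|z|)$, with $(U,T)$ a $Q$-valued function of $(x,s)$. Its singular set is invariant under dilations and $\SO(n)$, and has dimension at most $n-1$, so it lies in the axis. Hence $(U,T)$ splits into smooth sheets on the half-plane $s>0$.

On each sheet, $U$ is a locally bounded invariant harmonic function. It extends harmonically across the axis, and vanishes there. The coefficients of its expansion in powers of $s^2$ are determined by its values on the axis, so $U=0$. Then $(s^{n-1}T)_s=0$, and so $T=0$. This is a contradiction.
\end{proof}

\subsection{Vanishing}
The last step uses a Caccioppoli inequality with a small exponent, of a kind familiar for quasiregular maps \cite{AIM}. Integrals are now taken with respect to $dx\,ds$. Write $W=T+iU$ and, for $0<\delta<1$, define $f_\delta\ge0$ by $f_\delta^2=\sum|W|^{2\delta}$.

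\begin{lemma}\label{lem:hardy}
There are $\delta_0>0$ and $C_0$, depending only on $n$ and $k$, such that
\begin{equation}\label{eq:hardy}
\int\chi^2f_\delta^2\,s^{-2}\le C_0\int|\nabla\chi|^2f_\delta^2
\end{equation}
for $\delta\le\delta_0$ and all Lipschitz $\chi$ with compact support in the open half-disc.
\end{lemma}

\begin{proof}
By \eqref{eq:pde} and \eqref{eq:curl}, each sheet satisfies
\[
|\nabla W|^2\le C\,(T_xU_s-T_sU_x)+CP^2|W|^2,\qquad P=(1+|\nabla t|)/s .
\]
For $\nu>0$, the form $(|W|^2+\nu)^{\delta-1}dT\wedge dU$ on the $W$-plane has the smooth primitive
\[
\frac{(|W|^2+\nu)^\delta-\nu^\delta}{2\delta}\,d\arg W,
\]
whose norm is at most $(|W|^2+\nu)^{\delta-1/2}/(2\delta)$. Multiply the inequality by $\delta^2\chi^2(|W|^2+\nu)^{\delta-1}$, sum over the sheets, and integrate by parts. The finitely many branch points in the support of $\chi$ contribute nothing, since $W$ is bounded and has finite energy. Absorbing the gradient term and letting $\nu\to0$ gives
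\[
\int\chi^2|\nabla f_\delta|^2\le C\int|\nabla\chi|^2f_\delta^2+C\delta^2\int P^2\chi^2f_\delta^2 .
\]
Put $g=\chi f_\delta$. Hardy's inequality is $\int g^2s^{-2}\le4\int|\nabla g|^2$. Together with \eqref{eq:cacct}, applied to $g/s$, it gives $\int P^2g^2\le C\int|\nabla g|^2$. For small $\delta$ the last term above can therefore be absorbed, so that $\int|\nabla g|^2\le C\int|\nabla\chi|^2f_\delta^2$. Hardy's inequality now gives \eqref{eq:hardy}.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:arc}]
Call $\delta$ \emph{good} if $f_\delta/s$ is locally square integrable up to $s=0$. Choose $l$ with $\delta_0(l-n)>2$. By Lemma~\ref{lem:decay}, $\eps$ can be fixed so small that $\int_{\mathbf B_\rho}|Z|^2=O(\rho^l)$, locally uniformly along the axis. By H\"older's inequality, the integral of $f_{\delta_0}^2$ over the strip $\rho/4\le s\le\rho/2$ is locally $O(\rho^{\delta_0(l-n)})$. So $\delta_0$ is good.

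If $\delta\le\delta_0$ is good, then cutting off near $s=0$ shows that \eqref{eq:hardy} also holds for $\chi$ that do not vanish there. Fix $\kappa\in(0,1)$ with $4C_0\kappa^2\le1$. Take $\chi=\phi\max(s,\nu)^{-\kappa}$, where $\phi$ is a cutoff function, and let $\nu\to0$. This gives
\[
\int\phi^2f_\delta^2\,s^{-2-2\kappa}\le4C_0\int|\nabla\phi|^2f_\delta^2\,s^{-2\kappa}<\infty .
\]
By H\"older's inequality, $\delta/(1+\kappa)$ is good.

There are thus arbitrarily small good exponents. Apply \eqref{eq:hardy} to them, with a fixed $\chi$ that equals $1$ near the origin. The sheets are distinct almost everywhere, so $f_\delta^2\to Q>0$ boundedly and almost everywhere as $\delta\to0$. Fatou's lemma gives $\int\chi^2s^{-2}<\infty$, which is false.
\end{proof}

\section{Conclusions}

\subsection{Discreteness of the branch set}

\begin{proposition}\label{prop:cover}
Let $\Sigma$ be a symmetric curve and $p\in A$. Suppose that $\alpha$ is not exceptional and that $p$ is isolated in its fiber of $\pi_\alpha|_{\cS}$. This holds for all but countably many $\alpha$. Then $p$ has a neighborhood $V$ such that $\pi_\alpha$ makes $(\cS\cap V)\setminus\{p\}$ a finite unbranched covering of a punctured disc.
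\end{proposition}

\begin{proof}
By \eqref{eq:count}, every nonexceptional $\alpha$ that is admissible for a tangent cone at $p$ satisfies the hypothesis.

Assume that $\alpha=0$, and write $\pi=\pi_0=(x,y)$. Choose $V$ so that $\pi$ maps $\cS\cap V$ properly to a disc, with $p$ the only point over the center. By \eqref{eq:count}, the fibers are finite. Each point $q$ therefore has a local degree $d(q)\ge1$, and the fibers, weighted by $d$, vary continuously. Where $d=1$, the map $\pi$ is a local homeomorphism. It must be shown that the closed set $\cB=\{d\ge2\}$ is discrete. Its points off $F$ are isolated in it.

\emph{Step 1: $\cB$ is totally disconnected.} Otherwise $\cB\cap F$ contains a nontrivial continuum. Since $m$ is upper semicontinuous, it is constant on the part of the continuum near a point where it is least. So there are arbitrarily small nontrivial subcontinua through that point in a single $A_k$. By \eqref{eq:count}, a nonexceptional admissible projection maps one of them injectively into a line, so it is an arc. By Proposition~\ref{prop:arc}, $k=1$ and the interior of the arc is analytic. The arc does not lie in a fiber of $\pi$, so it is somewhere transverse to the fibers. There $d=m=1$, a contradiction.

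Call an open set $O\Subset V$ \emph{regular} if $\partial O\cap\cB=\emptyset$. By Step 1, every point of $\cB$ has arbitrarily small regular neighborhoods. Let $\Sigma_c$ be the image of $\Sigma$ under the motion $u\mapsto u+c$. If $O$ is regular, then $\cS\cap\cS_c\cap\partial O=\emptyset$ for small $c>0$, because $\pi$ is injective near each point of $\cS\cap\partial O$. So
\[
I(O)=(\Sigma\cdot\Sigma_c)_O
\]
is defined, and is independent of small $c>0$.

\emph{Step 2: if a regular set $O$ contains a point $q\in\cB$, then $I(O)\ge1$.} Suppose that $I(O)=0$. By Proposition~\ref{prop:positive}, $\cS$ and $\cS_c$ are disjoint in $O$ for all small $c>0$. Thus $(x,y,v)$ is injective on $\cS$ near $q$. List the points near $q$ of each nearby fiber in order of increasing $v$, repeating each according to its local degree. This defines $d(q)\ge2$ continuous sections of $\pi$ through $q$.

Let $G$ and $G'$ be the graphs of the first two. Off $F$ they are unions of local components of $\Sigma$, so they are closures of curves without boundary. They meet at $q$, and $G\cap G'\subset\cB$. By Proposition~\ref{prop:positive}, their intersection number in a small regular neighborhood of $q$ is positive. It remains positive when $G'$ is translated by a small $c$. So $\cS$ meets $\cS_c$ in $O$, a contradiction.

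\emph{Step 3.} Any $l$ points of $\cB$ in a regular set $O$ have regular neighborhoods with disjoint closures in $O$. Step 2 and Proposition~\ref{prop:positive} give $l\le I(O)$. Thus $\cB\cap O$ is finite.
\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $L$ be an $\SO(n)$-invariant special Lagrangian cycle in an open subset of $\C^{n+1}$. Every $p\in L\cap\C$ has an invariant neighborhood in which
\[
L=m_1L_1+\dots+m_rL_r ,
\]
where the $m_i$ are positive integers, and each \emph{branch} $L_i$ is an invariant special Lagrangian cycle through $p$ such that $L_i\setminus\{p\}$ is a connected embedded real-analytic submanifold. Each branch is of one of two types.
\begin{enumerate}
\item[(I)] $L_i\cap\C=\{p\}$, and $L_i$ is homeomorphic to the open cone on $S^1\times S^{n-1}$.
\item[(II)] $L_i\cap\C$ consists of $p$ and two disjoint real-analytic arcs of finite length that tend to $p$, and $L_i$ is homeomorphic to $\R^{n+1}$.
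\end{enumerate}
Two distinct branches meet only at $p$, unless they are of type {\rm(II)} and are related by some $\lambda^j$. In that case they meet exactly in their common fixed locus.

Consequently, the singular set of $L$ is a locally finite union of points of $\C$, orbits diffeomorphic to $S^{n-1}$, and real-analytic arcs in $\C$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the symmetric curve of $\bigcup_j\lambda^j\star L$ near $p$. Apply Proposition~\ref{prop:cover}, after a motion, with $p=0$, $\alpha=0$ and $V$ symmetric. Then $\cS\cap V$ is a finite union of topological discs $\Delta$ that meet only at $p$. On each, $\pi$ is equivalent to a power map. The discs are nonsingular off $F$.

Let $q\in A\setminus\{p\}$. Near $q$, the set $\cS$ is a single symmetric graph, so $v=0$ wherever $y=0$. Thus $q$ is an interior point of an arc in $A_1$, and Proposition~\ref{prop:arc} applies at $q$.

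The reflection permutes the discs, and it preserves any disc that contains such a point $q$. If it preserves $\Delta$, then it acts there as a lift of $(x,y)\mapsto(x,-y)$ through a power map. Its fixed set $\Delta\cap F$ therefore consists of exactly two rays, and they cut $\Delta$ into two half-discs that it interchanges. So each component of $\Sigma\cap V$ is either a punctured disc that is not preserved by the reflection, or a half-disc bounded by two disjoint analytic arcs. These arcs have finite length by Lemma~\ref{lem:A}.

The preimage of $\Sigma\cap V$ in the $(w,\zeta)$-space is an unbranched covering of it. Its components $S$ are thus finitely many disjoint nonsingular punctured discs and half-discs. Each sweeps out a cycle under $\SO(n)$, and two of them sweep out the same cycle exactly when they are related by $\zeta\mapsto-\zeta$. By the constancy theorem, $L$ is a sum of some of these cycles, with multiplicities.

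A half-disc sweeps out a topological ball, which is nonsingular along its two arcs by Proposition~\ref{prop:arc}. A punctured disc sweeps out $S\times S^{n-1}$, or the quotient of this by $\pm1$ if $S$ is preserved by $\zeta\mapsto-\zeta$. The latter requires $n$ to be even, since for odd $n$ that map covers the reflection. The antipodal map of $S^{n-1}$ is then isotopic to the identity. In both cases the link is $S^1\times S^{n-1}$.

Distinct branches are disjoint off $\C$. If they share a point of $\C$ other than $p$, they come from the same disc $\Delta$, and the lifts of its two halves are permuted transitively by $\zeta\mapsto\lambda\zeta$.

The last assertion now holds near every point of $\C$. Elsewhere, singular orbits are isolated because the reduced curves are pseudoholomorphic.
\end{proof}

The next result extends the uniqueness theorem of \cite{Br} to singular cycles.

\begin{theorem}\label{thm:unique}
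Let $L$ and $L'$ be invariant special Lagrangian cycles, and suppose that $p\in\C$ is a nonisolated point of $L\cap L'$. Then some branch of $L'$ at $p$ equals $\lambda^j\star L_i$, for a branch $L_i$ of $L$ and some $0\le j<n$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} to $L+L'$. A branch of $L$ and a branch of $L'$ have a common point other than $p$. The map $\lambda^n=-1$ preserves every branch.
\end{proof}

\begin{theorem}\label{thm:flat}
If some tangent cone of an invariant special Lagrangian cycle at $p\in\C$ is a multiple of a plane, then all its branches are nonsingular at $p$.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, take the projection to be admissible for the corresponding tangent cone of $\Sigma$. Let $S$ be the surface of a branch. The locus $y=0$ cuts $S$ into pieces, each projecting homeomorphically onto a half-disc. Consecutive pieces lie over adjacent sectors of angle $\pi/n$ in the $\zeta$-plane.

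By admissibility, each piece contributes to the tangent cone a point with $y\ne0$, so with $\zeta$ interior to its sector. For two consecutive pieces, the arguments of these values of $\zeta$ differ by an angle in $(0,2\pi/n)$. On an invariant special Lagrangian plane, however, $\arg\zeta$ is constant modulo $\pi$.

So there is only one piece. The branch is then of type (II), and its disc $\Delta$ has degree one. Proposition~\ref{prop:arc} applies to $\Delta$ at $p$.
\end{proof}

\begin{remark}[Branch orbits]\label{rem:joyce}
Proposition~\ref{prop:cover} holds for \emph{every} $\alpha$ such that no component of $\Sigma$ lies in a fiber of $\pi_\alpha$. Indeed, let $\Pi$ be a fiber through a point of $A$. The decomposition of $\cS\cup\Pi$ into discs shows that this point is isolated in $\cS\cap\Pi$. In particular, $\alpha$ is not exceptional. So the branch orbits of the multiple-valued graph are discrete, including those on the fixed line. For $n=2$ this is the statement expected in \cite[Part III, \S1]{J}. Step 3 above bounds their number by a linking number computed on the boundary.
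\end{remark}

\begin{remark}[Torus symmetry]
For the maximal torus of $\operatorname{SU}(n)$ acting on $\C\oplus\C^n$, the reduction at zero momentum is again \eqref{eq:forms}, with $\eta$ a constant multiple of $z_1\cdots z_n$. Proposition~\ref{prop:cover} concerns only the reduced curve. So a cycle invariant under this torus also has finitely many branches at each point of $\C$, and its singular set near that point lies in the union of the point and finitely many analytic arcs.
\end{remark}

\begin{remark}[What is not decided]
Singular branches of type (I) include the twisted cones and Joyce's isolated singularities. Whether a branch of type (II) can be singular at $p$ is not decided here, nor is uniqueness of tangent cones addressed.
\end{remark}

\begin{example}[Smooth metrics]\label{ex: smooth}\label{ex:cantor}
Let $X\subset\R$ be compact, and let $h$ be a smooth function, small in $C^1$, whose zero set is $X$. The first equation of \eqref{eq:pde} is solved by $u=s^{1-n}\varphi_s$ and $t=-s^{1-n}\varphi_x$. For a formal series $\varphi=\sum h_j(x)s^{n+2j}$ with $h_0=h/n$, the second equation determines $2j(n+2j)h_j$ from the earlier coefficients, as in \cite[\S3]{Br}. Sum the series by Borel's lemma. The resulting surface $S$ sweeps out a smooth invariant submanifold $N$ that meets $\C$ in the graph of $h$. On $N$, the form $\Im(dz)$ vanishes. The K\"ahler form $\omega$ restricts to $d\beta$, where $\beta$ is a $1$-form on $S$ that vanishes to infinite order at $s=0$.

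For $s>0$, the surface $S$ is totally real in the holomorphic coordinates $w$ and $q=z_1^2+\dots+z_n^2$. So there is a smooth function $\psi(w,q)$ that vanishes on $S$, has $d^c\psi|_S=-\beta$, is zero for $|\arg q|\ge\pi/n$, and vanishes to infinite order on $q=0$. Near a given compact part of $\C$, the form $\omega+dd^c\psi$ is an invariant K\"ahler form that agrees with $\omega$ to infinite order along $\C$. For this form and $dz$, both $N$ and $\lambda\star\R^{n+1}$ are special Lagrangian. The singular set of their union is $X$. For fractal singular sets of minimizing currents in general smooth metrics, see Liu \cite{Liu}.
\end{example}

\end{document}
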